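# Gorenstein-projective and semi-Gorenstein-projective modules of arbitrary dimension

Claude

*Autonomous unpublished manuscript*

**Abstract:** Ringel and Zhang have determined the reflexive, the semi-Gorenstein-projective, the $\infty$-torsionfree and the Gorenstein-projective modules of dimension at most 3 over their 6-dimensional algebra $\Lambda(q)$. We determine these modules in all dimensions. They are given by pairs $(B,C)$ of square matrices, and each property is a condition on the eigenvalues of $B$. The method applies to every short local algebra of dimension 6 which is not self-injective and has a non-projective reflexive module; such an algebra always has a non-projective Gorenstein-projective module. We also construct a commutative algebra with a non-reflexive module $M$ such that $M$ and $M^*$ are semi-Gorenstein-projective.

*Key words and phrases.* Gorenstein-projective module, semi-Gorenstein-projective module, reflexive module, extensionless module, short local algebra.

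*Mathematics Subject Classification.* Primary 16G10, 16G50. Secondary 13D07, 16E05, 16E65.

## 1. Introduction.

**(1.1)** Fix a field $k$ and an element $0\ne q\in k$, of multiplicative order $o(q)$. In [RZ1], Ringel and Zhang introduced the local algebra
$$\Lambda=\Lambda(q)=k\langle x,y,z\rangle/(x^2,\ y^2,\ z^2,\ yz,\ xy+qyx,\ xz-zx,\ zy-zx),$$
with basis $1,x,y,z,yx,zx$. The main theorem (1.5) of [RZ2] describes the homological properties of its modules of dimension at most 3. Our first aim is to remove the bound on the dimension.

Algebras and modules are finite-dimensional, and modules are left modules unless we say otherwise. For an $A$-module $M$, we write $M^*=\operatorname{Hom}(M,A)$, $\Omega M$ for the first syzygy, $\operatorname{Tr}M$ for the transpose, and $\mho M$ for the cokernel of a minimal left $\operatorname{add}(A)$-approximation. The module $M$ is

- *reduced* if it has no non-zero projective direct summand;
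- *extensionless* if $\operatorname{Ext}^1(M,A)=0$;
- *semi-Gorenstein-projective* if $\operatorname{Ext}^i(M,A)=0$ for all $i\ge1$;
- *$t$-torsionfree* (where $0\le t\le\infty$) if $\operatorname{Ext}^i(\operatorname{Tr}M,A)=0$ for all integers $1\le i\le t$.

Thus 1-torsionfree means torsionless, and 2-torsionfree means reflexive. The *Gorenstein-projective* modules are those which are semi-Gorenstein-projective and $\infty$-torsionfree.

**(1.2) The modules $M(B,C)$.** Let $B,C$ be $n\times n$ matrices over $k$. Let $M(B,C)$ be the $\Lambda/\operatorname{rad}^2\Lambda$-module with generators $g_1,\dots,g_n$ and relations
$$xg_i+\sum_j(B_{ij}y+C_{ij}z)g_j=0\qquad(1\le i\le n).$$
Its dimension is $3n$. For $n=1$ these are the modules $M(1,b,c)$ of [RZ2].

**Proposition.** *The modules $M(B,C)$ and $M(B',C')$ are isomorphic if and only if the pairs $(B,C)$ and $(B',C')$ are simultaneously conjugate. The module $M(B,C)$ is indecomposable if and only if the pair $(B,C)$ is indecomposable.*

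**(1.3)** Here is the main result. We write $B+q^i$ for $B+q^iI$.

**Theorem.** *A reduced $\Lambda$-module $M$, of any dimension, is*

- *torsionless and extensionless if and only if $M\simeq M(B,C)$ with $B+q^i$ invertible for $i=0,1$;*
- *reflexive if and only if $M\simeq M(B,C)$ with $B+q^i$ invertible for $i=1,2$;*
- *Gorenstein-projective if and only if $M\simeq M(B,C)$ with $B+q^i$ invertible for all $i\in\mathbb Z$;*
- *semi-Gorenstein-projective if and only if $M\simeq M(B,C)$ with $B+q^i$ invertible for all $i\le0$;*
- *$\infty$-torsionfree if and only if $M\simeq M(B,C)$ with $B+q^i$ invertible for all $i\ge1$.*

*More generally, let $0\le s,t\le\infty$ with $s+t\ge2$. Then $M$ is $t$-torsionfree with $\operatorname{Ext}^i(M,\Lambda)=0$ for $1\le i\le s$ if and only if $M\simeq M(B,C)$ with $B+q^i$ invertible for all integers $-s<i\le t$.*

*A semi-Gorenstein-projective module $M(B,C)$ fails to be torsionless exactly when $B+q$ is singular. An $\infty$-torsionfree module $M(B,C)$ fails to be extensionless exactly when $B+1$ is singular.*

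The proof is given in (5.5). For indecomposable pairs, the last two assertions describe the *pivotal* modules of [RZ2].

The condition $s+t\ge2$ cannot be weakened: the simple module $k$ is torsionless, and the 11-dimensional module $\mho k$ is extensionless. We do not classify the modules having just one of these two properties, but (3.2) determines all extensionless modules of Loewy length at most 2.

The modules in the Theorem need not be iterated extensions of the modules $M(1,b,c)$. A surjection $M(B,C)\to M(1,b,c)$ yields a common eigenvector of $B$ and $C$, whereas the Theorem puts no condition on $C$.

**(1.4) Consequences.** The following are proved in section 6.

**Corollary 1.** *If $o(q)$ is finite, then all semi-Gorenstein-projective left or right $\Lambda$-modules are Gorenstein-projective.*

For $o(q)=\infty$ this fails on both sides, by [RZ2].

**Corollary 2.** *Let $M$ be a left $\Lambda$-module with $\operatorname{Ext}^j(M,\Lambda)=0$ for a single $j\ge1$. Then $\operatorname{Ext}^i(M,\Lambda)=0$ for $1\le i\le j$.*

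**Corollary 3.** (a) *For a reduced left $\Lambda$-module $M$, both $M$ and $M^*$ are semi-Gorenstein-projective if and only if $M\simeq M(B,C)$ with $B+q^i$ invertible for all $i\neq1$.*

(b) *A right $\Lambda$-module $N$ with $N^*$ extensionless is reflexive.*

So for $o(q)=\infty$, non-reflexive modules $M$ with $M$ and $M^*$ semi-Gorenstein-projective exist over $\Lambda$, but not over $\Lambda^{\mathrm{op}}$. This gives a negative answer to a question in [RZ1, section 9].

**(1.5) Other short local algebras.** An algebra $A$ with radical $J$ is *short local* if $A/J=k$ and $J^3=0$. We deduce (1.3) from a result about the following algebras.

Let $R$ be a commutative $k$-algebra of dimension $e\ge3$, let $V$ be a vector space, and let $\alpha,\beta\colon V\to R$ be linear isomorphisms. Let $W=R/k1$, with projection $\xi\mapsto\overline\xi$. We define the short local algebra
$$A(R,\alpha,\beta)=k\oplus V\oplus W,\qquad vv'=\overline{\alpha(v)\beta(v')}\quad(v,v'\in V),$$
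with $J=V\oplus W$ and $J^2=W$. We apply $\alpha$ and $\beta$ to matrices entrywise. For a matrix $D$ with entries in $V$, let $M(D)$ be the $A/J^2$-module whose relations are the rows of $D$.

**Theorem.** *Let $A=A(R,\alpha,\beta)$, and let $M$ be a reduced $A$-module.*

(a) *$M$ is torsionless and extensionless if and only if $M\simeq M(D)$ for a square matrix $D$ such that $\alpha(D)$ and $\beta(D)$ are invertible over $R$.*

(b) *$M$ is Gorenstein-projective if and only if $M\simeq M(D_0)$ for a sequence $(D_i)_{i\in\mathbb Z}$ of square matrices with $\alpha(D_i)\beta(D_{i+1})=I$ for all $i$.*

(c) *$A$ has a non-projective Gorenstein-projective module. If $k$ is algebraically closed, there is a local one of dimension $e$.*

(d) *Every short local algebra of dimension at most $6$ which is not self-injective and has a non-projective reflexive module is of the form $A(R,\alpha,\beta)$, with $e=3$.*

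For $k$ algebraically closed, Ringel [R, 1.1] showed that the algebras in (d) have a 3-dimensional local reflexive module. He suggested that there may even be a Gorenstein-projective one, at least for uncountable $k$. By (c) and (d), this holds for every algebraically closed field.

**(1.6) Commutative algebras.** In [RZ1, 1.7] it was left open whether the non-reflexive modules of Corollary 3(a) have a counterpart over a commutative ring. They do.

**Theorem.** *Let $o(q)=\infty$. There is a commutative short local $k$-algebra $\Gamma$ of dimension $10$ with a module $M$ such that $M$ and $M^*$ are semi-Gorenstein-projective, but $M$ is not torsionless.*

Together with [JŞ], this shows that the three total reflexivity conditions of Avramov and Martsinkovsky [AM] are independent also for commutative artinian rings.

**(1.7) Outline of the paper.** Section 2 contains preliminaries. Sections 3 and 4 treat the algebras $A(R,\alpha,\beta)$; the decisive step is (3.2). Sections 5 and 6 specialize to $\Lambda$. Section 7 proves (1.5)(c) and (d), and section 8 proves (1.6). Section 9 discusses the relation to earlier work.

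## 2. Modules given by matrices.

**(2.1)** We use the following facts from [RZ1, 1.5, 2.1, 3.2], valid for any algebra $A$.

- Given an exact sequence $0\to X\to P\to Z\to0$ with $P$ projective, $Z$ is extensionless if and only if $X\to P$ is a left $\operatorname{add}(A)$-approximation.
- $\Omega$ and $\mho$ are mutually inverse bijections between the isomorphism classes of reduced extensionless modules and those of reduced torsionless modules.
- A reduced module $M$ is $t$-torsionfree if and only if $\mho^iM$ is torsionless for $0\le i<t$.

**(2.2)** Let $A$ be short local with $W=J^2\ne0$, and choose a vector space complement $V$ of $W$ in $J$. Every map from a reduced module to $A$ has image in $J$. Hence a reduced torsionless module is annihilated by $J^2$.

We write free left modules as rows and free right modules as columns. For $D\in V^{m\times n}$, we have the left module and the right module
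$$M(D)=A^{1\times n}/(k^{1\times m}D+W^{1\times n}),\qquad M'(D)=A^{m\times1}/(Dk^{n\times1}+W^{m\times1}).$$
Independence of rows or columns always means linear independence over $k$.

**Lemma.** *Every module annihilated by $J^2$ is isomorphic to some $M(D)$, where $D$ has independent rows. For two such matrices, $M(D)\simeq M(D')$ if and only if $D'=PDQ$ with invertible matrices $P,Q$ over $k$.*

Proof. The kernel of a projective cover $A^{1\times n}\to M$ is of the form $U\oplus W^{1\times n}$ with $U\subseteq V^{1\times n}$. Take a basis of $U$ as the rows of $D$. An isomorphism of modules lifts to an automorphism of $A^{1\times n}$. This acts on $J^{1\times n}/W^{1\times n}$ through its constant term $Q\in\mathrm{GL}_n(k)$, so $DQ$ and $D'$ have the same row space. The converse is clear. $\square$

**(2.3) Full matrices.** Let $r_D\colon A^{1\times m}\to A^{1\times n}$ be right multiplication by $D$, and $l_D\colon A^{n\times1}\to A^{m\times1}$ left multiplication by $D$. These maps are $A$-dual to each other. If the rows of $D$ are independent, then
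$$\operatorname{Im}r_D=k^{1\times m}D\oplus V^{1\times m}D,\qquad \operatorname{Ker}r_D=\{v\in V^{1\times m}\mid vD=0\}\oplus W^{1\times m}.\tag{1}$$
The same holds for $l_D$, with columns in place of rows.

We call $D$ *left full* if $V^{1\times m}D=W^{1\times n}$, and *right full* if $DV^{n\times1}=W^{m\times1}$. A left full matrix has independent columns, since $Dc=0$ with $c\in k^{n\times 1}$ implies $W^{1\times n}c=0$. Similarly, a right full matrix has independent rows. If $D$ is left full and right full, then $r_D$ is a minimal projective presentation of $M(D)$, by (1), and $\operatorname{Tr}M(D)=M'(D)$.

## 3. The extensionless modules $M(D)$.

In sections 3 and 4, let $A=A(R,\alpha,\beta)$.

**(3.1)** For matrices $E,D$ with entries in $V$ we have $ED=\overline{\alpha(E)\beta(D)}$. Thus *$ED=0$ if and only if $\alpha(E)\beta(D)$ has entries in $k$.*

*If $\beta(D)$ has a left inverse $L$, then $D$ is left full*, since $\alpha^{-1}(\rho L)D=\overline\rho$ for all $\rho\in R^{1\times n}$.

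Since $R$ is commutative, $A^{\mathrm{op}}=A(R,\beta,\alpha)$. The right module $M'(D)$ is the $A^{\mathrm{op}}$-module given by the transposed matrix. So every assertion has a right-hand version, with $\alpha$ and $\beta$ interchanged.

**(3.2) Proposition.** *Let $D\in V^{m\times n}$ have independent rows. Then $M(D)$ is extensionless if and only if $D$ is right full and $\beta(D)$ has a left inverse over $R$.*

Proof. Let $X=k^{1\times m}D\oplus W^{1\times n}$, so that $JX=V^{1\times m}D$. The module $M(D)$ is extensionless if and only if every homomorphism $X\to A$ is right multiplication by a column
$$a=a_0+a_1+a_2,\qquad a_0\in k^{n\times1},\quad a_1\in V^{n\times1},\quad a_2\in W^{n\times1}.$$
Note that every linear map $X\to W$ which vanishes on $JX$ is a homomorphism.

First, assume that $M(D)$ is extensionless.

(a) *$D$ is left full.* Otherwise there is a homomorphism $X\to W$ whose restriction to $W^{1\times n}$ has rank 1. But a map $W^{1\times n}\to W$ of the form $w\mapsto wa=wa_0$ is zero or surjective, and $\dim W\ge2$.

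(b) *$D$ is right full.* Let $w\in W^{m\times1}$. There is a homomorphism $X\to W$ which vanishes on $W^{1\times n}$ and sends the rows of $D$ to the entries of $w$. Thus $w=Da$ for some $a$, and so $w=Da_1$.

Now choose $E\in V^{p\times m}$ whose rows form a basis of $\{v\in V^{1\times m}\mid vD=0\}$.

(c) *If $\eta\in R^{m\times1}$ and $\alpha(E)\eta=0$, then $\eta\in\beta(D)k^{n\times1}$.* Let $u=\beta^{-1}(\eta)$. Then $Eu=0$, so $r_u$ vanishes on $\operatorname{Ker}r_D$, by (1). By (a), $X=\operatorname{Im}r_D$. Hence there is a homomorphism $X\to A$ sending the rows of $D$ to the entries of $u$. Thus $u=Da$ for some $a$. It follows that $u=Da_0$ and $\eta=\beta(D)a_0$.

(d) *$\alpha(E)$ has a left inverse.* Since $R$ is a product of local rings, it suffices to show that $\alpha(E)$ has rank $m$ modulo every maximal ideal $\mathfrak m$. Suppose not. Then there is $\xi\in R^{m\times1}$ with $\xi\not\equiv0$ and $\alpha(E)\xi\equiv0$ modulo $\mathfrak m$. The commutative artinian ring $R$ has an ideal $\mathfrak a\simeq R/\mathfrak m$. Put $S=\mathfrak a\xi$ and $d=\dim R/\mathfrak m$. Then $S\simeq R/\mathfrak m$ and $\alpha(E)S=0$. By (c), $S\subseteq\beta(D)k^{n\times1}$.

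By (a), every linear map $k^{n\times1}\to W$ has the form $c\mapsto\overline{\rho\beta(D)c}$ with $\rho\in R^{1\times m}$. Therefore every linear map $S\to W$ has the form $\eta\mapsto\overline{\rho\eta}$. But $\eta\mapsto\rho\eta$ is an $R$-linear map $S\to\mathfrak a$. So the natural map
$$\operatorname{Hom}_R(S,\mathfrak a)\to\operatorname{Hom}_k(S,W)$$
is surjective. These spaces have dimensions $d$ and $d(e-1)$. As $e\ge3$, this is a contradiction.

(e) *$\beta(D)$ has a left inverse.* Since $ED=0$, the matrix $H=\alpha(E)\beta(D)$ has entries in $k$. If $Hc=0$ with $c\in k^{n\times1}$, then $Dc=0$ by (d), and $c=0$ by (a). Thus $H$ has a left inverse, and hence so has $\beta(D)$.

Conversely, assume that $D$ is right full and $L\beta(D)=I$. By (3.1), the rows of $D$ generate $X$. A homomorphism $f\colon X\to A$ maps into $J$. So it sends the rows of $D$ to the entries of a column $u+w$, with $u\in V^{m\times1}$ and $w\in W^{m\times1}$. For $v\in V^{1\times m}$, the equality $vD=0$ implies $vu=0$. In other words, for $\rho\in R^{1\times m}$,
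$$\rho\beta(D)\in k^{1\times n}\quad\Longrightarrow\quad\rho\beta(u)\in k.$$
Applied to the rows of $L$, this shows that $c=L\beta(u)$ lies in $k^{n\times1}$.

If $\rho$ is a row of $I-\beta(D)L$, then $R\rho\beta(D)=0$. So the ideal $R\rho\beta(u)$ is contained in $k$, and is therefore zero. Thus $\beta(u)=\beta(D)c$, that is, $u=Dc$. Finally, $w=Da_1$ for some $a_1\in V^{n\times1}$. Hence $f$ is right multiplication by $c+a_1$. $\square$

## 4. The modules which are torsionless and extensionless.

**(4.1) Proposition.** *Let $D\in V^{m\times n}$ have independent rows. Then $M(D)$ is torsionless and extensionless if and only if $m=n$ and both $\alpha(D)$ and $\beta(D)$ are invertible. In this case $\operatorname{Tr}M(D)=M'(D)$.*

Proof. Let $M(D)$ be torsionless and extensionless. By (3.2) and (3.1), $D$ is full on both sides and $\beta(D)$ has a left inverse. In particular $m\ge n$, the columns of $D$ are independent, and $\operatorname{Tr}M(D)=M'(D)$. As $M(D)$ is torsionless, $M'(D)$ is extensionless. By the right-hand version of (3.2), $\alpha(D)$ has a right inverse, so $m\le n$. Thus $m=n$ and both matrices are invertible.

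Conversely, if both matrices are invertible, then $D$ is full on both sides. By (3.2) and its right-hand version, $M(D)$ and $\operatorname{Tr}M(D)=M'(D)$ are extensionless. $\square$

**(4.2) Proposition.** *Let $D_0\in V^{n\times n}$ with $\alpha(D_0)$ and $\beta(D_0)$ invertible, and consider the equations*
$$\alpha(D_i)\beta(D_{i+1})=I\tag{2}$$
*for matrices $D_i\in V^{n\times n}$. The module $M(D_0)$ is semi-Gorenstein-projective if and only if the equations with $i<0$ have a common solution. It is $\infty$-torsionfree if and only if the equations with $i\ge0$ have a common solution.*

Proof. Given $D_{i+1}$, equation (2) can be solved for $D_i$ exactly when $\beta(D_{i+1})$ is invertible, and then the solution is unique. In this case $D_{i+1}$ is left full, and by (3.1)
$$\{v\in V^{1\times n}\mid vD_{i+1}=0\}=k^{1\times n}D_i.$$
By (1), $\Omega M(D_{i+1})\simeq M(D_i)$. This module is torsionless, and $\alpha(D_i)$ is invertible. By (4.1), it is extensionless if and only if $\beta(D_i)$ is invertible, that is, if and only if the next equation can be solved. Induction gives the first assertion. The second is its right-hand version, applied to $\operatorname{Tr}M(D_0)=M'(D_0)$. $\square$

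**(4.3) Proof of Theorem (1.5)(a) and (b).** By (2.2), every reduced torsionless module is of the form $M(D)$, where $D$ has independent rows. Now (4.1) gives (a), and (4.1) and (4.2) give (b). $\square$

**Remark.** By (2.1), the reduced semi-Gorenstein-projective $A$-modules are exactly the modules $\mho M(D_0)$, with $D_0$ as in the first assertion of (4.2). The reduced $\infty$-torsionfree modules are exactly the modules $\Omega M(D_0)$, with $D_0$ as in the second.

## 5. The modules $M(B,C)$ and proof of Theorem (1.3).

**(5.1) The algebra $\Lambda$.** Here $V=\langle x,y,z\rangle$ and $W=\langle yx,zx\rangle$. For matrices over $k$ of matching sizes, the relations give
$$(Px+By+Cz)(P'x+B'y+C'z)=(BP'-qPB')\,yx+\bigl(PC'+C(P'+B')\bigr)\,zx.\tag{3}$$
Let $R=k\times k[\epsilon]$ with $\epsilon^2=0$, and put
$$\alpha(ax+by+cz)=(a+q^{-1}b,\ a+c\epsilon),\qquad\beta(ax+by+cz)=(a,\ a+b+c\epsilon).$$
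The linear map
$$R\to W,\qquad(\xi_1,\ \xi_2+\xi_3\epsilon)\mapsto q(\xi_1-\xi_2)\,yx+\xi_3\,zx$$
is surjective with kernel $k1$. By (3), it sends $\alpha(v)\beta(v')$ to $vv'$. Thus $\Lambda\simeq A(R,\alpha,\beta)$.

For an $m\times n$ matrix $D=Px+By+Cz$, the matrix $\beta(D)$ has a left inverse if and only if $P$ and $P+B$ have rank $n$. For $m=n=1$, this is the condition $a(a+b)\ne0$ of [RZ2, 5.1].

We put $D(B,C)=Ix+By+Cz$, so that $M(B,C)=M(D(B,C))$.

**(5.2) Proof of Proposition (1.2).** If $D(B',C')=P\,D(B,C)\,Q$, then the coefficient of $x$ shows that $PQ=I$. So the first assertion follows from (2.2).

A decomposition of the pair clearly decomposes the module. Conversely, let $M(B,C)\simeq M(D_1)\oplus M(D_2)$, where $D_1,D_2$ have independent rows. By (2.2), the coefficient of $x$ in $\operatorname{diag}(D_1,D_2)$ is invertible. Hence each $D_i$ is square with invertible coefficient of $x$, and we may assume $D_i=D(B_i,C_i)$. By the first assertion, $(B,C)$ is conjugate to the direct sum of the pairs $(B_i,C_i)$. $\square$

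**(5.3) The transformations $\omega$ and $\omega'$.** We extend the transformations of [RZ2, 3.2] to matrices:
$$\omega'(B,C)=\bigl(q^{-1}B,\ -C(I+q^{-1}B)\bigr),\qquad\omega(B,C)=\bigl(qB,\ -C(I+B)^{-1}\bigr).$$
The first is always defined. The second is defined when $B+1$ is invertible, and then $\omega'\omega(B,C)=(B,C)$.

**Lemma.** *Let $D=D(B,C)$ and $D'=D(\omega'(B,C))$, of size $n$.*

(a) *$D$ is right full, $l_D$ has rank $3n$, and $\operatorname{Ker}l_D=\operatorname{Im}l_{D'}$.*

(b) *$r_{D'}$ has rank $3n-\dim\operatorname{Ker}(B+q)$.*

Here and below, the rank of a map is its rank over $k$.

Proof. (a) For columns $b,c$ over $k$, (3) gives $D(by+cz)=-qb\,yx+(c+Cb)\,zx$. So $D$ is right full. Its columns are independent, so $l_D$ has rank $3n$. The same holds for $D'$. By (3), $DD'=0$. Since $\dim\Lambda^{n\times1}=6n$, the last assertion follows.

(b) For rows $a,b,c$ over $k$, (3) gives
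$$(ax+by+cz)D'=(b-aB)\,yx+(c-aC)(I+q^{-1}B)\,zx.$$
Thus $\dim V^{1\times n}D'=n+\operatorname{rank}(B+q)$. Now use (1). $\square$

**(5.4) Proposition.** *Let $M=M(B,C)$, and let $\iota\colon M\to\Lambda^{1\times n}$ be induced by $r_{D'}$.*

(a) *$\iota$ is a minimal left $\operatorname{add}(\Lambda)$-approximation, and $M^*\simeq\operatorname{Im}l_{D'}$.*

(b) *$M$ is torsionless if and only if $B+q$ is invertible. In this case $W^{1\times n}\subseteq\operatorname{Im}\iota$ and $\mho M\simeq M(\omega'(B,C))$.*

(c) *$M$ is extensionless if and only if $B+1$ is invertible. In this case $\Omega M\simeq M(\omega(B,C))$.*

Proof. (a) The homomorphisms $M\to\Lambda$ correspond to the columns $a\in J^{n\times1}$ with $Da=0$. By (5.3)(a), these are the columns $D'a'$. So $M^*\simeq\operatorname{Im}l_{D'}$, and $\iota$ is an approximation. If $D'H=D'$ for a square matrix $H$ over $\Lambda$, then $H\equiv I$ modulo $J$. Thus $\iota$ is minimal.

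(b) By (a), $M$ is torsionless if and only if $\iota$ is injective, that is, if and only if $r_{D'}$ has rank $3n$. By (5.3)(b), this means that $B+q$ is invertible. In this case $D'$ is left full, so $\iota$ has cokernel $M(D')$.

(c) The criterion follows from (3.2), (5.1) and (5.3)(a). If it holds, then $qB+q$ is invertible. So (b), applied to $\omega(B,C)$, gives an exact sequence
$$0\to M(\omega(B,C))\to\Lambda^{1\times n}\to M(B,C)\to0.\qquad\square$$

**(5.5) Proof of Theorem (1.3).** The five listed assertions are the cases $(s,t)=(1,1)$, $(0,2)$, $(\infty,\infty)$, $(\infty,0)$, $(0,\infty)$ of the general one. The last two assertions are contained in (5.4).

Let $M$ be reduced and $t$-torsionfree, with $\operatorname{Ext}^i(M,\Lambda)=0$ for $1\le i\le s$, where $s+t\ge2$. We show that $M$ is of the form $M(B,C)$.

Case 1: $s,t\ge1$. By (1.5)(a), $M\simeq M(D)$ with $D$ square and $\beta(D)$ invertible. The coefficient $P$ of $x$ in $D$ is then invertible, and $M(D)=M(P^{-1}D)$ has the required form.

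Case 2: $s\ge2$. The module $\Omega M$ is reduced, torsionless and extensionless, so it has the required form by Case 1. By (5.4)(b), so has $M\simeq\mho\Omega M$.

Case 3: $t\ge2$. The module $\mho M$ is reduced, torsionless and extensionless. By Case 1 and (5.4)(c), $M\simeq\Omega\mho M$ has the required form.

It remains to decide which modules $M=M(B,C)$ satisfy the conditions. By (5.4)(c) and induction, the modules $\Omega^jM$ with $0\le j<s$ are all extensionless if and only if $q^jB+1$ is invertible for $0\le j<s$. By (5.4)(b) and induction, the modules $\mho^jM$ with $0\le j<t$ are all torsionless if and only if $q^{-j}B+q$ is invertible for $0\le j<t$. Together, these conditions say that $B+q^i$ is invertible for $-s<i\le t$. $\square$

## 6. Right modules and $\Lambda$-duals.

**(6.1) Theorem.** *Let $s+t\ge2$. A reduced right $\Lambda$-module $N$ is $s$-torsionfree with $\operatorname{Ext}^i(N,\Lambda)=0$ for $1\le i\le t$ if and only if $N\simeq\operatorname{Tr}M(B,C)$ with $B+q^i$ invertible for $-s<i\le t$.*

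*Let $d=\dim\{c\in k^{n\times1}\mid(B+1)c=Cc=0\}$. Then $\operatorname{Tr}M(B,C)$ has dimension $3n+6d$, and it equals $M'(D(B,C))$ if $d=0$.*

Proof. The first assertion is (1.3), applied to $\operatorname{Tr}N$. Let $D=D(B,C)$. For rows $a,b,c$ we have
$$(ax+by+cz)D=(b-qaB)\,yx+\bigl(aC+c(I+B)\bigr)\,zx.$$
So $V^{1\times n}D$ has codimension $d$ in $W^{1\times n}$. A minimal presentation matrix $\widetilde D$ of $M(B,C)$ is obtained by adding to $D$ a basis of a complement, as $d$ further rows. These rows annihilate $\operatorname{Ker}l_D\subseteq J^{n\times1}$, so $l_{\widetilde D}$ has rank $3n$. Its cokernel $\operatorname{Tr}M(B,C)$ has dimension $6(n+d)-3n$. For $d=0$, use (2.3). $\square$

**(6.2) Proof of Corollary 1.** If $o(q)$ is finite, then $\{q^i\mid i\le0\}$ and $\{q^i\mid i\ge1\}$ both contain all powers of $q$. By (1.3), a left module which is semi-Gorenstein-projective or $\infty$-torsionfree is Gorenstein-projective. For right modules, apply $\operatorname{Tr}$. $\square$

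**(6.3) Proof of Corollary 2.** Let $j\ge2$. It suffices to show that $\operatorname{Ext}^{j-1}(M,\Lambda)=0$. The module $X=\Omega^{j-1}M$ is reduced, torsionless and extensionless, so $X\simeq M(B,C)$.

Let $u\colon X\to P$ be its inclusion into the projective cover of $\Omega^{j-2}M$. By (5.4)(a), $u=h\iota$ for some $h\colon\Lambda^{1\times n}\to P$. By (5.4)(b), $h$ is injective on $W^{1\times n}$. Thus the constant term of the matrix of $h$ has rank $n$, and $h$ is a split monomorphism. Hence $u$ is a left $\operatorname{add}(\Lambda)$-approximation, and $\Omega^{j-2}M$ is extensionless. $\square$

**(6.4) Proof of Corollary 3.** (a) By (1.3), we may assume $M=M(B,C)$. Put $D_j=D((\omega')^j(B,C))$ and $d_j=\dim\operatorname{Ker}(B+q^j)$. By (5.4)(a) and (5.3)(a), $M^*$ is the cokernel of $l_{D_2}$, and the maps $l_{D_2},l_{D_3},\dots$ form a projective resolution of it. By (5.3)(b), $r_{D_j}$ has rank $3n-d_j$ for $j\ge1$. Therefore
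$$\dim\operatorname{Ext}^i(M^*,\Lambda)=\dim\bigl(\operatorname{Ker}r_{D_{i+2}}/\operatorname{Im}r_{D_{i+1}}\bigr)=d_{i+1}+d_{i+2}\qquad(i\ge1).$$
So $M^*$ is semi-Gorenstein-projective if and only if $B+q^j$ is invertible for all $j\ge2$. Combine this with (1.3).

(b) Up to projective summands, $N^*\simeq\Omega^2\operatorname{Tr}N$. So the left module $\operatorname{Tr}N$ satisfies $\operatorname{Ext}^3(\operatorname{Tr}N,\Lambda)=0$. By Corollary 2, $\operatorname{Ext}^i(\operatorname{Tr}N,\Lambda)=0$ for $i=1,2$. Thus $N$ is reflexive. $\square$

## 7. Existence of Gorenstein-projective modules, and the algebras of dimension 6.

**(7.1)** We need the following theorem of Hrushovski; see Varshavsky [V, Theorem 0.1] for a geometric proof.

*Let $X$ be an irreducible variety over $\overline{\mathbb F}_p$, defined over a finite field, and let $F$ be the corresponding Frobenius map. Let $Y\subseteq X\times X$ be an irreducible subvariety such that both projections to $X$ are dominant. Then for all large $n$ there is $v\in X$ with $(v,F^nv)\in Y$.*

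**(7.2) Lemma.** *Let $k$ be algebraically closed, and let $R,\alpha,\beta$ be as in (1.5). There are elements $v_i\in V$ with $\alpha(v_i)\beta(v_{i+1})=1$ for all $i\in\mathbb Z$.*

Proof. Fix a basis of $V$ and a basis of $R$ containing 1. Let $O_0\subseteq k$ be the subring generated by the structure constants of $R$ and the matrix entries of $\alpha^{\pm1}$ and $\beta^{\pm1}$.

First, let $k=\overline{\mathbb F}_p$. Then $O_0$ is a finite field, and
$$Y=\{(v,v')\in V\times V\mid\alpha(v)\beta(v')=1\}$$
is defined over it. Each projection identifies $Y$ with a non-empty open subset of $V$. By (7.1), $(v,F^nv)\in Y$ for some $v$ and $n$. The Frobenius map is bijective on the points of $V$ and of $Y$, so we can take $v_i=F^{ni}v$.

In general, the finitely generated ring $O_0$ has a homomorphism to some $\overline{\mathbb F}_p$. By Chevalley's extension theorem, it extends to $\pi\colon O\to\overline{\mathbb F}_p$, where $O$ is a valuation ring of $k$ with maximal ideal $\operatorname{Ker}\pi$. The polynomials $T^N-T$ with $N\ge2$ split over $O$, so $\pi$ is surjective.

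Let $R_O$ and $V_O$ be the $O$-spans of our bases. Reducing along $\pi$, we get data of the same kind over $\overline{\mathbb F}_p$, and hence a sequence $(u_i)$ for these data. Lift $u_0$ to $v_0\in V_O$. An element of $R_O$ whose reduction is invertible is itself invertible, as one sees from the determinant of multiplication by it. So, if $v_i\in V_O$ lifts $u_i$, then
$$v_{i+1}=\beta^{-1}\bigl(\alpha(v_i)^{-1}\bigr),\qquad v_{i-1}=\alpha^{-1}\bigl(\beta(v_i)^{-1}\bigr)$$
exist in $V_O$ and lift $u_{i+1}$ and $u_{i-1}$. Induction in both directions gives the sequence. $\square$

**(7.3) Proof of Theorem (1.5)(c).** If $k$ is algebraically closed, then $M(v_0)$ is Gorenstein-projective by (7.2) and (1.5)(b). It is local of dimension $e$, so it is not projective.

For arbitrary $k$, apply (7.2) over the algebraic closure. The element $v_0$ lies in $V\otimes K$ for a field extension $K/k$ of finite degree $n$. By the recursion above, all $v_i$ lie in $V\otimes K$. An embedding of $K$ into the algebra of $n\times n$ matrices over $k$ turns the $v_i$ into matrices $D_i$ satisfying (2). Then $M(D_0)$ is non-zero, reduced and Gorenstein-projective. $\square$

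**(7.4) Proof of Theorem (1.5)(d).** We use [RZ3, Theorem 1.1]: *if a short local algebra $A$ is not self-injective and has a non-projective reflexive module, then $2\le\dim J^2\le\dim J/J^2-1$, and every endomorphism of ${}_AJ$ or of $J_A$ acts on its socle as a scalar.* For $\dim A\le6$, this gives $\dim V=3$ and $\dim W=2$.

(i) *If $0\ne v\in V$, then $Vv\ne0$ and $vV\ne0$.* Otherwise $kv$ is a direct summand of ${}_AJ$ or $J_A$, and the projection onto it is not a scalar on the socle.

(ii) *For $0\ne\lambda\in\operatorname{Hom}_k(W,k)$, the bilinear form $\lambda(vv')$ on $V$ has rank at least $2$.* The form is non-zero, since $V^2=W$. Suppose that $\lambda(vv')=f(v)g(v')$ with linear forms $f,g$. Multiplication gives a linear map
$$V\to\operatorname{Hom}_k(\operatorname{Ker}f,\operatorname{Ker}\lambda),\qquad u\mapsto(v\mapsto vu),$$
from a space of dimension 3 to one of dimension 2. Let $u\ne0$ be in its kernel. Then $vu=f(v)w_0$ for all $v\in V$, where $0\ne w_0\in W$ by (i). The rules $v'\mapsto g(v')u$ on $V$ and $w\mapsto\lambda(w)w_0$ on $W$ define an endomorphism of ${}_AJ$. It has rank 1 on $W$, a contradiction.

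A basis of $\operatorname{Hom}_k(W,k)$ gives two bilinear forms $\mu_1,\mu_2$ on $V$. We have to find $R,\alpha,\beta$ such that $\mu_1(v,v')$ and $\mu_2(v,v')$ are the coordinates of $\overline{\alpha(v)\beta(v')}$ in some basis of $R/k1$. Since $\alpha$ and $\beta$ are at our disposal, we may use independent coordinates for $v$ and $v'$.

Case 1: some linear combination of the two forms is non-degenerate. We may assume that it is $\mu_1$. Write $\mu_2(v,v')=\mu_1(v,Tv')$. By (ii), $T-c$ has rank at least 2 for all $c\in k$. Since $\dim V=3$, it follows that $V$ is a cyclic $k[T]$-module.

Let $R=k[T]$, and let $\beta\colon V\to R$ be an isomorphism of $R$-modules. Let $\tau\colon R\to k$ be the coefficient of $T^2$ in the basis $1,T,T^2$. The form $\tau(\xi\eta)$ is non-degenerate, so there is an isomorphism $\alpha\colon V\to R$ with $\mu_1(v,v')=\tau(\alpha(v)\beta(v'))$. Then $\mu_2(v,v')=\tau(T\alpha(v)\beta(v'))$. The map $\xi\mapsto(\tau(\xi),\tau(T\xi))$ has kernel $k1$, as required.

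Case 2: the polynomial $\det(X\mu_1+Y\mu_2)$ is zero. By Kronecker's classification of matrix pencils, the pencil has a block of size $a\times(a+1)$ and a block of size $(b+1)\times b$. By (i), $a,b\ge1$. So $a=b=1$, and there are no other blocks. In suitable coordinates the two forms are $a_0b_1+a_1b_0$ and $a_0b_2+a_2b_0$. Take $R=k[\epsilon_1,\epsilon_2]/(\epsilon_1,\epsilon_2)^2$.

Case 3: this cubic polynomial is non-zero, but vanishes on $\mathbb P^1(k)$. Then $k=\mathbb F_2$ and the polynomial is $XY(X+Y)$, so the pencil is diagonal. In suitable coordinates the two forms are $a_1b_1-a_0b_0$ and $a_2b_2-a_0b_0$. Take $R=k\times k\times k$. $\square$

## 8. A commutative algebra and proof of Theorem (1.6).

**(8.1)** The non-reflexive modules of Corollary 3(a) come from sequences of matrices which are all right full, while exactly one of them is not left full. Over a commutative algebra this is impossible for $1\times1$ matrices. We realize it with $2\times2$ matrices.

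Let $\Gamma=k\oplus V\oplus W$ be the commutative short local algebra where $V$ has basis $x_1,\dots,x_5$, $W$ has basis $w_1,\dots,w_4$, and
$$\begin{gathered}
x_1x_2=w_1,\quad x_2x_4=-qw_1,\quad x_1x_3=w_2,\quad x_3x_4=-w_2,\quad x_1x_4=w_3,\\
x_3^2=x_1x_5=x_2x_5=w_4,\qquad x_4x_5=w_2+w_4,\\
x_1^2=x_2^2=x_4^2=x_5^2=x_2x_3=x_3x_5=0.
\end{gathered}$$
For $i\in\mathbb Z$, let
$$D_i=\begin{pmatrix}x_1&q^ix_2\\x_3&x_4\end{pmatrix}.$$
Then
$$D_iD_{i+1}=\begin{pmatrix}x_1^2+q^ix_2x_3&q^i(qx_1x_2+x_2x_4)\\x_1x_3+x_3x_4&q^{i+1}x_2x_3+x_4^2\end{pmatrix}=0.$$

**(8.2) Lemma.** *The map $l_{D_i}$ has rank $10$ for all $i$. The map $r_{D_i}$ has rank $10$ if $q^i\ne1$, and rank $9$ if $q^i=1$.*

Proof. Put $\lambda=q^i$. The following table lists the products of the $x_j$ with the columns and the rows of $D_i$.

| | column $(x_1,x_3)$ | column $(\lambda x_2,x_4)$ | row $(x_1,\lambda x_2)$ | row $(x_3,x_4)$ |
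|---|---|---|---|---|
| $x_1$ | $(0,w_2)$ | $(\lambda w_1,w_3)$ | $(0,\lambda w_1)$ | $(w_2,w_3)$ |
| $x_2$ | $(w_1,0)$ | $(0,-qw_1)$ | $(w_1,0)$ | $(0,-qw_1)$ |
| $x_3$ | $(w_2,w_4)$ | $(0,-w_2)$ | $(w_2,0)$ | $(w_4,-w_2)$ |
| $x_4$ | $(w_3,-w_2)$ | $(-q\lambda w_1,0)$ | $(w_3,-q\lambda w_1)$ | $(-w_2,0)$ |
| $x_5$ | $(w_4,0)$ | $(\lambda w_4,w_2+w_4)$ | $(w_4,\lambda w_4)$ | $(0,w_2+w_4)$ |

The span of the products with the columns contains, successively,
$$(0,w_2),\ (w_1,0),\ (w_3,0),\ (w_4,0),\ (0,w_1),\ (0,w_3),\ (0,w_4),\ (w_2,0).$$
So it has dimension 8.

The products with the rows span the same space as the five vectors $(w_1,0)$, $(0,w_1)$, $(w_2,0)$, $(w_3,0)$, $(0,w_3)$ together with
$$(w_4,\lambda w_4),\qquad(w_4,-w_2),\qquad(0,w_2+w_4).$$
These three vectors lie in a complement of the span of the five. The last two are independent, with sum $(w_4,w_4)$. So the span has dimension 8 if $\lambda\ne1$, and dimension 7 if $\lambda=1$.

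The rows and the columns of $D_i$ are independent, so (1) gives the ranks. $\square$

**(8.3) Proof of Theorem (1.6).** Let $o(q)=\infty$. Since $\dim\Gamma^2=20$, Lemma (8.2) shows that
$$\operatorname{Ker}l_{D_i}=\operatorname{Im}l_{D_{i+1}}\quad\text{for all }i,\qquad\operatorname{Ker}r_{D_{i+1}}=\operatorname{Im}r_{D_i}\quad\text{for }i\ne-1,0.$$
Let $M$ be the cokernel of $r_{D_{-1}}$. The maps $r_{D_{-1}},r_{D_{-2}},\dots$ form a projective resolution of $M$. Its dual consists of the maps $l_{D_i}$ with $i\le-1$. Hence $M$ is semi-Gorenstein-projective.

Next, $M^*=\operatorname{Ker}l_{D_{-1}}=\operatorname{Im}l_{D_0}$ is isomorphic to the cokernel of $l_{D_1}$. The maps $l_{D_1},l_{D_2},\dots$ form a projective resolution of $M^*$. Its dual consists of the maps $r_{D_i}$ with $i\ge1$. Hence $M^*$ is semi-Gorenstein-projective.

Finally, $M^*$ is generated by the columns of $D_0$. So the common kernel of all homomorphisms $M\to\Gamma$ is $\operatorname{Ker}r_{D_0}/\operatorname{Im}r_{D_{-1}}$. Its dimension is $11-10=1$. Thus $M$ is not torsionless. $\square$

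## 9. The general context.

The results of Ringel and Zhang on $\Lambda(q)$ and on short local algebras are surveyed in [GLZ]. For modules of arbitrary dimension, [RZ3, Theorems 1.2 and 1.4] give necessary numerical conditions, extending work of Yoshino [Y] and of Christensen and Veliche [CV] on commutative rings. For example, a reduced Gorenstein-projective $\Lambda$-module with $n$-dimensional top has dimension $3n$. The new point in (3.2) and (4.1) is that the vanishing of Ext is equivalent to the invertibility of matrices over $R$. The formulas in (5.3) and (5.4) are the matrix versions of formulas in [RZ2].

The closest earlier classification in all dimensions known to us is due to Rangel Tracy [RT]. She describes the Gorenstein-projective modules over the commutative rings $k[x,y_1,\dots,y_r]/(x^2,(y_1,\dots,y_r)^2)$, $r\ge2$, by presentation matrices $Ix+\sum B_jy_j$. This is the case of (1.5)(b) where $R$ is local with radical square zero and $\alpha=\beta$.

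For $e=3$ and $1\times1$ matrices, equation (2) defines a Cremona transformation of the plane. The interpretation of quadratic Cremona transformations as inversions in algebras is known, see [PR]. The idea used in (7.2), of finding a periodic point over a finite field by Hrushovski's theorem and then lifting it, is taken from Amerik [Am].

Matrices of the shape used in section 8 go back to Gasharov and Peeva [GP] and to Jorgensen and Şega [JŞ]. Hughes, Jorgensen and Şega [HJŞ] used them to construct acyclic complexes which do not arise from semi-Gorenstein-projective modules. The algebra $\Gamma$ is a variation of their construction. The products with $x_5$ are chosen so that the rank drops for exactly one differential of the dual complex. The passage from such a complex to the module $M$ is an instance of [RZ4, 2.1]. We do not know whether 10 is the least possible dimension in (1.6).
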